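\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\de}{\mathbf{i}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\ic}{\mathbf{c}}
\newcommand{\mult}{\mathbf{m}}
\newcommand{\ld}{\mathbf{l}}
\newcommand{\si}{\mathbf{s}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Zer}{\mathrm{Zer}}
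\newcommand{\ev}{\mathrm{ev}}
\newcommand{\triv}{\mathrm{triv}}

\title[The valuative tree and Eggers-Wall trees]{A short proof that the valuative tree \\ is the projective limit of Eggers-Wall trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a smooth branch on a smooth germ of complex surface. Garc\'{\i}a Barroso, Gonz\'alez P\'erez and Popescu-Pampu embedded the Eggers-Wall trees relative to $L$ in the valuative tree. They showed that exponent plus one, index and contact complexity then become log-discrepancy, multiplicity and self-interaction, and that the valuative tree is the projective limit of these finite trees. We give a short proof of these results which assumes nothing about the structure of the valuative tree. The embedding and the projective limit both come from choosing a nearest element in a finite set of Newton-Puiseux roots. The log-discrepancy and the self-interaction are computed in one local chart. Favre and Jonsson's theorem that the normalized semivaluations form a compact $\R$-tree is obtained as a corollary.
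\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The \emph{valuative tree} of a smooth germ $S$ of complex surface was introduced by Favre and Jonsson in \cite{FJ 04}. Once a smooth branch $L$ on $S$ is chosen, it may be seen as the space $\cV_L$ of semivaluations taking the value $1$ on $L$. The same choice attaches to each reduced curve $C$ on $S$ a finite tree, its \emph{Eggers-Wall tree} $\Theta_L(C)$, built from the Newton-Puiseux series of $C$.

\medskip

Garc\'{\i}a Barroso, Gonz\'alez P\'erez and Popescu-Pampu related the two objects in two steps. First, $\Theta_L(C)$ embeds in $\cV_L$, in such a way that its functions $1+\ex_L$, $\de_L$, $\ic_L$ become the log-discrepancy $\ld_L$, the multiplicity $\mult_L$ and the self-interaction $\si_L$ \cite[Theorem 8.19]{GGP 19}. Second, the attaching maps onto the embedded trees identify $\cV_L$ with their projective limit \cite[Theorem 8.24]{GGP 19}. The purpose of this paper is to give a simpler proof of both statements (see Theorems \ref{emb} and \ref{functions} for the first, and Theorem \ref{limit} and Corollary \ref{tree} for the second).

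\medskip

The proof in \cite{GGP 19} rests on the theory of the valuative tree. It takes from \cite{FJ 04}, \cite{N 14} and \cite{J 15} the fact that $\cV_L$ is an $\R$-tree, the tripod formula for arbitrary semivaluations, the relation $d\,\ld_L=\mult_L\, d\,\si_L$ and a criterion for a tree to be a projective limit. That theory has been developed in three ways. One may encode every semivaluation by a sequence of key polynomials \cite[Chapters 2 and 3]{FJ 04}. One may classify the points of a Berkovich disc over the field of Puiseux series and pass to a Galois quotient (see \cite[Chapter 4]{FJ 04} and \cite{J 15}). Or one may build the universal dual graph by induction on blow ups \cite[Chapter 6]{FJ 04}. Recent accounts of the last two approaches were given by Birkett \cite{Bi 26} and, for all two-dimensional regular local rings, by Shibata \cite{S 26}.

\medskip

Our argument is closest to the second approach, but it looks at a semivaluation $\nu$ only through finitely many branches at a time. Among their finitely many roots there is one, say $\xi$, which is nearest to the coordinate $y$ for an extension of $\nu$. On those branches, $\nu$ agrees with a monomial semivaluation in $x$ and $y-\xi$, that is, with a point of their Eggers-Wall tree (see Proposition \ref{key}). The projective limit theorem follows at once, because each axiom of a semivaluation involves at most three functions. No classification of semivaluations is needed, and neither are key polynomials, nested sequences of discs, quotients of trees or dual graphs. To identify $\ld_L$ and $\si_L$, we write $x=u^b$ near a general point of an exceptional divisor and read both numbers from the expansion of $y$ (see Lemma \ref{chart}).

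\medskip

The results used without proof are Weierstrass preparation, the Newton-Puiseux theorem, the extension of a valuation to an algebraic closure and the basic properties of blow ups of points. The statements we prove are not new, and the individual steps have classical ancestors, which are credited in Remarks \ref{hist1} and \ref{hist2}. Our contribution is to show that these few steps suffice.

\medskip

The paper is organized as follows. Section \ref{sec:EW} recalls the Eggers-Wall trees and proves two lemmas about roots. Section \ref{sec:val} recalls the definitions concerning semivaluations. The embedding is constructed in Section \ref{sec:emb} and the three functions are identified in Section \ref{sec:fun}. Section \ref{sec:lim}, which is independent of Section \ref{sec:fun}, proves the theorem of the title. Section \ref{sec:comp} compares $\cV_L$ with other descriptions of the valuative tree.

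\section{Newton-Puiseux roots and Eggers-Wall trees} \label{sec:EW}

In this section we recall the Eggers-Wall trees and their three functions (see Definition \ref{def:EW}). Then we express the contact complexity as a sum over Newton-Puiseux roots (see Lemma \ref{sum}).

\medskip

Let $\cO=\C[[x,y]]$ be the formal local ring of $S$ at its special point $O$, with $L=Z(x)$. A {\bf branch} is an irreducible formal curve through $O$, and $\cB$ is the set of branches other than $L$. Each $A\in\cB$ is defined by an irreducible Weierstrass polynomial $f_A\in\C[[x]][y]$ of degree $d_A=(L\cdot A)$. Its roots form a set $\Zer(A)$ of {\bf Newton-Puiseux series}, by which we mean elements of $\bigcup_n\C[[x^{1/n}]]$ without constant term. The order in $x$ is denoted by $\nu_x$. We use the following classical facts (see for instance \cite{W 04}).

\begin{itemize}
\item[(F1)] Every non-zero element of $\cO$ is the product of a unit, a power of $x$ and finitely many polynomials $f_A$.
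\item[(F2)] Every Newton-Puiseux series $\xi$ is a root of a unique $A\in\cB$, and $d_A$ is the least common denominator of its exponents. If $\xi=\varphi(x^{1/d_A})$, then $\Zer(A)$ consists of the $d_A$ series $\xi_\gamma:=\varphi(\gamma x^{1/d_A})$, where $\gamma^{d_A}=1$. Moreover, $(A\cdot Z(f))=d_A\,\nu_x(f(x,\xi))$ for $f\in\cO$.
\end{itemize}

The {\bf order of coincidence} of $A,B\in\cB$ is:
\[ k(A,B):=\max\{\nu_x(\xi-\eta) \mid \xi\in\Zer(A),\ \eta\in\Zer(B)\}\in(0,\infty]. \]
The substitutions $x^{1/n}\mapsto\gamma x^{1/n}$ preserve $\nu_x$, so the root $\xi$ may be prescribed in this maximum. It follows that $k(A,A'')\geq\min\{k(A,A'),k(A',A'')\}$, which makes the relation below an equivalence.

By a {\bf curve} $C$ we mean a reduced germ whose set $\cI_C$ of branches other than $L$ is non-empty. Leaving out $C=L$, whose tree is a point, does not affect projective limits.

\begin{definition} \label{def:EW}
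Let $\Theta_L$ be the quotient of the set $\cB\times[0,\infty]$ by the relation $(A,\alpha)\sim(B,\alpha)$ for $\alpha\leq k(A,B)$. Denote by $A_\alpha$ the class of $(A,\alpha)$. The {\bf Eggers-Wall tree} $\Theta_L(C)\subset\Theta_L$ is the image of $\cI_C\times[0,\infty]$, with the quotient topology. The {\bf exponent} of $A_\alpha$ is $\ex_L(A_\alpha):=\alpha$. Its {\bf index} $\de_L(A_\alpha)$ is the least common denominator of the exponents $<\alpha$ of a root of $A$. Its {\bf contact complexity} is:
\[ \ic_L(A_\alpha):=\int_0^\alpha\frac{dt}{\de_L(A_t)}. \]
\end{definition}

As $1\leq\de_L(A_t)\leq d_A$, the map $\alpha\mapsto\ic_L(A_\alpha)$ is an increasing homeomorphism of $[0,\infty]$. We order $\Theta_L$ by setting $A_\alpha\preceq A_\beta$ for $\alpha\leq\beta$. We write $L$ for the root $A_0$ and $A$ for the leaf $A_\infty$. The points below a given point form a chain, and the infimum of $A_\alpha$ and a leaf $B$ is:
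\[ A_\alpha\wedge B=B_{\min\{\alpha,\,k(A,B)\}}. \]
The {\bf attaching point} of $Q\in\Theta_L$ on $\Theta_L(C)$ is the greatest point of $\Theta_L(C)$ below $Q$, namely $\pi_C(Q):=\max_{A\in\cI_C}Q\wedge A$. Since $Q\wedge A\preceq\pi_C(Q)\preceq Q$, we have:
\begin{equation} \label{att}
\pi_C(Q)\wedge A=Q\wedge A \quad\text{for all } A\in\cI_C.
\end{equation}

The next observation will be used twice.

\begin{lemma} \label{near} {\bf (Nearest root)}
Let $(K,w)$ be a valued field, $z\in K$ and $Z\subset K$ a finite set. If $\xi\in Z$ maximizes $w(z-\xi)$, then:
\[ w(z-\eta)=\min\{w(z-\xi),\,w(\xi-\eta)\}\quad\text{for all }\eta\in Z. \]
\end{lemma}

\begin{proof}
The inequality $\geq$ is the ultrametric one. Conversely, $w(z-\xi)\geq w(z-\eta)$ by the choice of $\xi$, and therefore $w(\xi-\eta)\geq w(z-\eta)$ as well.
\end{proof}

\begin{lemma} \label{sum}
Let $A,B\in\cB$, $\xi\in\Zer(A)$ and $\alpha\in[0,\infty]$. Then:
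\[ \sum_{\eta\in\Zer(B)}\min\{\alpha,\,\nu_x(\xi-\eta)\}=d_B\,\ic_L(A_\alpha\wedge B). \]
\end{lemma}

\begin{proof}
Choose $\zeta\in\Zer(B)$ with $\nu_x(\xi-\zeta)=k(A,B)$, and set $\beta:=\min\{\alpha,k(A,B)\}$. By Lemma \ref{near}, the sum equals:
\[ \sum_{\gamma^{d_B}=1}\min\{\beta,\,\nu_x(\zeta-\zeta_\gamma)\}=\int_0^\beta\#\{\gamma \mid \nu_x(\zeta-\zeta_\gamma)\geq t\}\,dt. \]
One has $\nu_x(\zeta-\zeta_\gamma)\geq t$ exactly when $\gamma^j=1$ for all the exponents $j/d_B<t$ of $\zeta$. The number of such $\gamma$ is the greatest common divisor of $d_B$ and of these integers $j$, which is $d_B/\de_L(B_t)$. So the integral equals $d_B\,\ic_L(B_\beta)$.
\end{proof}

\section{The space of normalized semivaluations} \label{sec:val}

In this section we recall from \cite{GGP 19} the space $\cV_L$ and its three functions (see Definitions \ref{def:V} and \ref{def:fun}).

\begin{definition} \label{def:V}
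A {\bf semivaluation} is a map $\nu:\cO\to[0,\infty]$ which vanishes on $\C^*$ and satisfies:
\[ \nu(0)=\infty,\qquad \nu(fg)=\nu(f)+\nu(g),\qquad \nu(f+g)\geq\min\{\nu(f),\nu(g)\}. \]
Those with $\nu(x)=1$ form the space $\cV_L$. It carries the topology of pointwise convergence and the pointwise partial order $\preceq$.
\end{definition}

Examples are the vanishing order $\ord^L$ along $L$ and, for $A\in\cB$, the semivaluation $I^A_L(f):=(A\cdot Z(f))/d_A$. We write $\nu(A):=\nu(f_A)$. A semivaluation vanishes on units. Therefore, by (F1), \emph{equality, order and convergence in $\cV_L$ may all be tested on the values $\nu(A)$, for $A\in\cB$}. For a curve $C$, we set:
\[ \ev_C:\cV_L\to[0,\infty]^{\cI_C},\qquad \ev_C(\nu):=(\nu(A))_{A\in\cI_C}. \]

A {\bf model} $\psi:\Sigma\to S$ is a finite composition of blow ups of points above $O$. Let $E$ be a prime exceptional divisor on it, $\ord^E$ its vanishing order and $b_E:=\ord^E(x)$. Then $\nu^E:=\ord^E/b_E$ belongs to $\cV_L$. Let $\check E$ be the exceptional divisor whose intersection number is $1$ with $E$ and $0$ with the other prime exceptional divisors.

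\begin{definition} \label{def:fun}
The {\bf log-discrepancy} $\ld_L$ and the {\bf self-interaction} $\si_L$ are the functions $\cV_L\to[0,\infty]$ which are continuous on finite subtrees and satisfy, for every $E$:
\[ \ld_L(\nu^E)=\frac{1+\ord^E(\psi^*(dx\wedge dy))}{b_E},\qquad \si_L(\nu^E)=\frac{-(\check E\cdot\check E)}{b_E^2}. \]
The {\bf multiplicity} is $\mult_L(\nu):=\min\{d_B \mid B\in\cB,\ \nu\preceq I^B_L\}$, with $\min\emptyset=\infty$.
\end{definition}

The existence and uniqueness of $\ld_L$ and $\si_L$ will also result from our arguments (see Remark \ref{exist}).

\section{The valuative embedding} \label{sec:emb}

In this section we associate a monomial semivaluation to each point of $\Theta_L$, and we show that this embeds the Eggers-Wall trees in $\cV_L$ (see Theorem \ref{emb}).

\medskip

Let $P=A_\alpha\in\Theta_L$ and $\xi\in\Zer(A)$. For $f\in\cO$, expand $f(x,\xi+z)=\sum a_{ij}x^iz^j$ in $\C[[x^{1/d_A},z]]$ and set, with the convention $\infty\cdot0=0$:
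\[ \nu^{\xi,\alpha}(f):=\min\{i+\alpha j \mid a_{ij}\neq0\}. \]
This is the pull-back of a monomial semivaluation by a ring morphism, so it belongs to $\cV_L$. As $f_B(x,\xi+z)=\prod_{\eta\in\Zer(B)}(z+\xi-\eta)$, its value on $B$ is the sum computed in Lemma \ref{sum}. In particular, it depends only on $P$. We denote it by $V_L(P)$, and we have:
\begin{equation} \label{main}
V_L(P)(B)=d_B\,\ic_L(P\wedge B)\quad\text{for all } P\in\Theta_L,\ B\in\cB.
\end{equation}

\begin{theorem} \label{emb}
The map $V_L:\Theta_L\to\cV_L$ sends $L$ to $\ord^L$ and each leaf $A$ to $I^A_L$. For every curve $C$ and all $P,Q\in\Theta_L(C)$:
\[ P\preceq Q\iff V_L(P)\preceq V_L(Q)\iff \ev_C(V_L(P))\leq\ev_C(V_L(Q)), \]
the last inequality being coordinatewise. Both $V_L$ and $\ev_C\circ V_L$ are topological embeddings of $\Theta_L(C)$.
\end{theorem}

\begin{proof}
The first assertion follows from (\ref{main}) for $L$, and from (F2) for $A$. The implications from left to right follow from (\ref{main}). Assume the last inequality, and choose $A\in\cI_C$ with $P\preceq A$. The coordinate $A$ gives $\ic_L(P)\leq\ic_L(Q\wedge A)$. Both points lie below $A$, so $P\preceq Q\wedge A\preceq Q$.

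The two maps are therefore injective on $\Theta_L(C)$. They are continuous by (\ref{main}). Their source is compact and their targets are Hausdorff, so they are embeddings.
\end{proof}

\begin{remark}
The map $V_L$ is the one of \cite{GGP 19}. There, $\nu^{\xi,\alpha}(f)$ is defined for $\alpha>0$ as the infimum of $\nu_x(f(x,\eta))$ over the series $\eta$ with $\nu_x(\eta-\xi)\geq\alpha$. The two definitions clearly agree for $\alpha=\infty$. For finite $\alpha$, the substitution $z=\eta-\xi$ shows that this infimum is at least our minimum. Conversely, if $\beta\geq\alpha$ is rational and $\lambda\in\C$ is generic, then $\nu_x(f(x,\xi+\lambda x^\beta))=\nu^{\xi,\beta}(f)$, which tends to $\nu^{\xi,\alpha}(f)$ as $\beta\to\alpha$.
\end{remark}

\section{The identification of the three functions} \label{sec:fun}

In this section we show that the valuations $\nu^E$ are exactly the images of the points of positive rational exponent (see Lemmas \ref{chart} and \ref{rational}). We deduce that $V_L$ identifies the two triples of functions (see Theorem \ref{functions}).

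\medskip

Both lemmas use the same computation. Let $\xi=\varphi(x^{1/n})$ be a Newton-Puiseux series, $k\geq1$ an integer and $g\in\C((v))[[u]]$ a series whose value $g_0$ at $u=0$ is not in $\C$. Then:
\begin{equation} \label{generic}
\nu_u\big(f(u^n,\,\varphi(u)+u^kg)\big)=n\,\nu^{\xi,k/n}(f)\quad\text{for all } f\in\cO,
\end{equation}
where $\nu_u$ is the order in $u$. Indeed, the series on the left is $\sum a_{ij}u^{ni+kj}g^j$. If $m$ is the least value of $ni+kj$ with $a_{ij}\neq0$, then the coefficient of $u^m$ is a non-zero complex polynomial evaluated at $g_0$. It does not vanish, because $g_0\notin\C$.

\begin{lemma} \label{chart}
For every prime exceptional divisor $E$, there is a point $P\in\Theta_L$ of positive rational exponent such that:
\[ \nu^E=V_L(P),\qquad \ld_L(\nu^E)=1+\ex_L(P),\qquad \si_L(\nu^E)=\ic_L(P). \]
\end{lemma}

\begin{proof}
Set $b:=b_E$. Choose a point of $E$ lying on no other component of $\psi^*L$. Since units have $b$-th roots, there are formal coordinates $(u,v)$ at this point such that $E=Z(u)$ and $x=u^b$. Let $\varphi(u)$ be the restriction of $y$ to the curve $\Gamma:=Z(v)$. The difference $y-\varphi(u)$ vanishes on $E$ and on $\Gamma$. It is not zero, as $\psi^*(dx\wedge dy)\neq0$. Thus:
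\[ x=u^b,\qquad y=\varphi(u)+u^kg(u,v), \]
where $k\geq1$, $g(0,v)\neq0$ and $g(u,0)=0$. In particular, $g(0,v)$ is not constant. Let $A$ be the branch $\psi(\Gamma)$, which has $\varphi(x^{1/b})$ as a root, and set $P:=A_{k/b}$. By (\ref{generic}), $\nu^E=V_L(P)$.

\medskip
\noindent $\bullet$ {\bf The log-discrepancy.} We have $\psi^*(dx\wedge dy)=b\,u^{b+k-1}\,\partial_vg\;du\wedge dv$, and $u$ does not divide $\partial_vg$. Hence $\ld_L(\nu^E)=(b+k)/b=1+\ex_L(P)$.

\medskip
\noindent $\bullet$ {\bf The self-interaction.} The smooth curve $\Gamma$ is the strict transform of $A$, hence its normalization, so $d_A=\nu_u(x)=b$. The total transform $\psi^*A$ has intersection number $0$ with every exceptional divisor, so $\psi^*A=\Gamma-\check E$. The coefficient of $E$ in an exceptional divisor $D$ is $(D\cdot\check E)$. Using (\ref{main}), we get:
\[ -(\check E\cdot\check E)=\ord^E(f_A)=b\,V_L(P)(A)=b^2\,\ic_L(P). \qedhere \]
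\end{proof}

\begin{lemma} \label{rational}
If $P\in\Theta_L$ has positive rational exponent, then $V_L(P)=\nu^E$ for some prime exceptional divisor $E$.
\end{lemma}

\begin{proof}
Write $V_L(P)=\nu^{\xi,k/n}$ with $\xi=\varphi(x^{1/n})$. By (\ref{generic}), the substitution $x=u^n$, $y=\varphi(u)+u^kv$ embeds the fraction field of $\cO$ in $\C((v))((u))$, and $\nu_u$ restricts to $w:=n\,V_L(P)$. Let $J(s,t)$ be the Jacobian determinant of two elements $s,t$ with respect to $(u,v)$. Then $J(x,y)=n\,u^{n+k-1}$.

Starting from $O$, blow up the center of $w$ as long as it is a closed point. Let $(s,t)$ be regular parameters at such a center, with $0<w(s)\leq w(t)$. They lie in $\C((v))[[u]]$, so $\nu_u(J(s,t))\geq0$. If the next center is again a closed point, then it has regular parameters $(s,t/s-\lambda)$ with $\lambda\in\C$, and:
\[ J(s,t/s-\lambda)=J(s,t)/s. \]
The non-negative integer $\nu_u(J)$ cannot decrease indefinitely. So on some model the center of $w$ is a prime exceptional divisor $E$. The valuation ring of $w$ then dominates that of $\ord^E$, hence equals it, and $w$ is proportional to $\ord^E$.
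\end{proof}

\begin{theorem} \label{functions}
On every Eggers-Wall tree $\Theta_L(C)$, one has:
\[ \ld_L\circ V_L=1+\ex_L,\qquad \si_L\circ V_L=\ic_L,\qquad \mult_L\circ V_L=\de_L. \]
\end{theorem}

\begin{proof}
By Lemmas \ref{chart} and \ref{rational} and the injectivity of $V_L$, the first two equalities hold at the points of positive rational exponent. These are dense, so the equalities hold everywhere by continuity.

By Theorem \ref{emb}, $\mult_L(V_L(P))=\min\{d_B \mid P\preceq B\}$. If $P\preceq B$, then $\de_L(P)\leq\de_L(B)=d_B$. Write $P=A_\alpha$ and keep only the terms of exponent $<\alpha$ in a root of $A$. By (F2), the result is a root of a branch $B\succeq P$ with $d_B=\de_L(P)$.
\end{proof}

\begin{example}
Let $A$ have the root $x^{3/2}+x^{7/4}$, and let $P=A_{7/4}$. Then $1+\ex_L(P)=11/4$ and $\ic_L(P)=\frac32+\frac12\cdot\frac14=\frac{26}{16}$. The corresponding divisor $E$ is the last one in the minimal embedded resolution of $A$. Along it, $x$, $dx\wedge dy$ and $f_A$ vanish to the orders $4$, $10$ and $26$.
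\end{example}

\begin{remark} \label{hist1}
For $\alpha=\infty$, Lemma \ref{sum} is the classical formula for the intersection number of two branches, with its usual count of conjugates (see \cite[Theorem 4.1.6]{W 04}). Formula (\ref{main}) appears in \cite[Section 8]{GGP 19}. The description of divisorial valuations by Puiseux series with one indeterminate coefficient may be found in \cite[Chapter 4]{FJ 04} and \cite{M 11}. The computation of the log-discrepancy is akin to Temkin's computation \cite{T 14} of the K\"ahler seminorm on a disc. Lemma \ref{rational} is a special case of a theorem of Zariski (see \cite[Lemma 2.45]{KM 98}), and bounding the number of blow ups by a Jacobian is a standard device.
\end{remark}

\section{The projective limit of the Eggers-Wall trees} \label{sec:lim}

In this section we show that, on the branches of a given curve, every element of $\cV_L$ agrees with a point of its Eggers-Wall tree (see Proposition \ref{key}). The theorem of the title follows (see Theorem \ref{limit}), and with it the tree structure of $\cV_L$ (see Corollary \ref{tree}).

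\medskip

We need one more classical fact (see \cite[Sections 3.1 and 3.2]{EP 05}).
\begin{itemize}
\item[(F3)] A real-valued valuation of a field extends to a real-valued valuation of its algebraic closure.
\end{itemize}

\begin{proposition} \label{key}
Let $C$ be a curve. For every $\nu\in\cV_L$, there is a unique point $r_C(\nu)\in\Theta_L(C)$ such that $\nu$ and $V_L(r_C(\nu))$ agree on the branches of $C$. The map $r_C:\cV_L\to\Theta_L(C)$ is continuous and increasing.
\end{proposition}

\begin{proof}
The semivaluation $\nu$ induces a valuation of the fraction field of $\cO/\nu^{-1}(\infty)$. Extend it to a valuation $w$ of an algebraic closure $K$. As $\nu=\nu_x$ on $\C[[x]]$, the field $K$ contains $\C((x))$, and therefore a copy of its algebraic extension $\bigcup_n\C((x^{1/n}))$. The ring $\C[[x^{1/n}]]$ is integral over $\C[[x]]$. So $w$ is non-negative on it, hence vanishes on its units, hence equals $\nu_x$ on it.

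Let $\bar y\in K$ be the image of $y$. Among the finitely many roots of the branches in $\cI_C$, choose one, say $\xi\in\Zer(A)$, which maximizes $\alpha:=w(\bar y-\xi)\in[0,\infty]$. By Lemma \ref{near}, for every $B\in\cI_C$:
\[ \nu(B)=\sum_{\eta\in\Zer(B)}w(\bar y-\eta)=\sum_{\eta\in\Zer(B)}\min\{\alpha,\,\nu_x(\xi-\eta)\}=V_L(A_\alpha)(B). \]
Thus $\ev_C$ takes its values in the image of the embedding $\ev_C\circ V_L$ of $\Theta_L(C)$. By Theorem \ref{emb}, the map $r_C:=(\ev_C\circ V_L)^{-1}\circ\ev_C$ has all the stated properties.
\end{proof}

By (\ref{att}) and (\ref{main}), the semivaluations $V_L(Q)$ and $V_L(\pi_C(Q))$ agree on the branches of $C$. The uniqueness in Proposition \ref{key} then gives:
\begin{equation} \label{compat}
r_C\circ V_L=\pi_C,\qquad r_C=\pi_C\circ r_{C'}\quad\text{for } C\subset C'.
\end{equation}

\begin{theorem} \label{limit}
The attaching maps $\pi_C:\Theta_L(C')\to\Theta_L(C)$, for $C\subset C'$, form a projective system of continuous maps. The maps $r_C$ glue into a homeomorphism:
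\[ r:\cV_L\longrightarrow\varprojlim_C\Theta_L(C). \]
\end{theorem}

\begin{proof}
By (\ref{compat}), the attaching maps are continuous, one has $\pi_C\circ\pi_{C'}=\pi_C$ for $C\subset C'$, and $r$ is well-defined and continuous. Let us construct its inverse.

Let $(P_C)_C$ be a compatible family. For $f\in\cO\setminus\{0\}$, set $\nu(f):=V_L(P_C)(f)$, where $C$ is any curve containing the branches of $Z(f)$. This does not depend on $C$, since $V_L(P_{C'})$ and $V_L(P_C)$ agree on the branches of $C$ when $C\subset C'$. Set also $\nu(0):=\infty$. On any finite set of functions, $\nu$ agrees with a single element $V_L(P_C)$ of $\cV_L$. Hence $\nu$ satisfies the axioms of Definition \ref{def:V} and $\nu(x)=1$.

By construction, $\nu$ is the only element of $\cV_L$ with $r_C(\nu)=P_C$ for all $C$, so $r$ is bijective. Each value $\nu(f)$ is a continuous function of one coordinate $P_C$, so $r^{-1}$ is continuous.
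\end{proof}

In \cite{GGP 19}, this homeomorphism is expressed through the attaching maps of the $\R$-tree $\cV_L$. Let us recover that formulation. A poset with a least element is a {\bf rooted $\R$-tree} if the elements below any given one form a poset isomorphic to a compact real interval, every convex chain is isomorphic to a real interval, and every non-empty subset has an infimum. The {\bf attaching point} of $\nu$ on a closed subtree is the point $\mu$ of the subtree such that the segment $[\mu,\nu]$ meets the subtree only at $\mu$.

\begin{corollary} \label{tree}
The space $\cV_L$ is compact, and $(\cV_L,\preceq)$ is an $\R$-tree rooted at $\ord^L$. The set $V_L(\Theta_L(C))$ is the subtree $\bigcup_{A\in\cI_C}[\ord^L,I^A_L]$, and its attaching map is $V_L\circ r_C$.
\end{corollary}

\begin{proof}
Compactness follows from Theorem \ref{limit}, and $\ord^L$ is the least element because it vanishes on every $A\in\cB$.

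\medskip
\noindent $\bullet$ {\bf $V_L(r_C(\nu))$ is the greatest element of $V_L(\Theta_L(C))$ below $\nu$.} Given $B\in\cB$, choose $C'$ containing $C$ and $B$. Then $r_C(\nu)\preceq r_{C'}(\nu)$ by (\ref{compat}), so $V_L(r_C(\nu))(B)\leq\nu(B)$. Conversely, if $P\in\Theta_L(C)$ and $V_L(P)\preceq\nu$, then applying $r_C$ gives $P\preceq r_C(\nu)$.

\medskip
\noindent $\bullet$ {\bf If $\mu\prec\nu$, then $\mu=V_L(r_A(\mu))$ and $r_A(\mu)\prec r_A(\nu)$ for some $A\in\cB$.} Choose $A$ with $\mu(A)<\nu(A)$, so that $r_A(\mu)\prec r_A(\nu)$. For $C\supset A$, the points $r_C(\mu)$ and $r_A(\nu)$ lie below $r_C(\nu)$, hence are comparable. We cannot have $r_A(\nu)\preceq r_C(\mu)$, as this would give $r_A(\nu)\preceq r_C(\mu)\wedge A=r_A(\mu)$. So $r_C(\mu)\preceq A$, that is, $r_C(\mu)=r_A(\mu)$. As $C\supset A$ is arbitrary, $\mu=V_L(r_A(\mu))$.

\medskip
\noindent $\bullet$ {\bf The axioms of rooted $\R$-trees hold.} By the previous steps, any two elements strictly below $\nu$ are images of points below some $r_C(\nu)$, so they are comparable. Set $\hat\ex(\nu):=\sup_C\ex_L(r_C(\nu))$. Then $\hat\ex\circ V_L=\ex_L$, and $\hat\ex$ is strictly increasing by the second step. By the first step, it maps the chain $\{\mu \mid \mu\preceq\nu\}$ onto $[0,\hat\ex(\nu)]$. It therefore maps every convex chain isomorphically onto an interval. Finally, the lower bounds of a non-empty subset form a chain. The pointwise supremum of this chain belongs to $\cV_L$ and is the required infimum.

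\medskip
By the second step and Theorem \ref{emb}, $[\ord^L,I^A_L]=V_L(\Theta_L(A))$. The first step now says that $V_L\circ r_C$ is the attaching map.
\end{proof}

\begin{remark} \label{hist2}
The proof of Proposition \ref{key} is a finite version of Berkovich's description of the points of the affine line by nested discs \cite[Section 1.4.4]{B 90}. With finitely many centers, there is always a smallest disc. The passage to the limit follows the pattern of Payne's theorem \cite{P 09} that an analytification is the limit of its tropicalizations, with $\ev_C$ as tropicalization map. Tropicalizations attached to plane curve singularities are studied in \cite{FGM 23}.
\end{remark}

\section{Other descriptions of the valuative tree} \label{sec:comp}

The proofs of the two theorems of \cite{GGP 19} are now complete. In this section we check that the background identifications made there do not require the theory of \cite{FJ 04} either. They concern the functions $\ld_L$ and $\si_L$, the weak topology and the projectivized space $\bP(\cV)$ (see Proposition \ref{proj}).

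\begin{remark} \label{exist}
Set $\hat\ic(\nu):=\sup_C\ic_L(r_C(\nu))$. Like $\hat\ex$, this function maps each segment $[\ord^L,\nu]$ isomorphically onto an interval. Both isomorphisms are homeomorphisms, because the sets $\{\mu\preceq\mu_0\}$ and $\{\mu\succeq\mu_0\}$ are closed in the compact space $\cV_L$. So $1+\hat\ex$ and $\hat\ic$ are continuous on finite subtrees. By Lemma \ref{chart}, they satisfy the conditions of Definition \ref{def:fun}. By Lemma \ref{rational}, no other functions do.
\end{remark}

\begin{remark}
The \emph{weak topology} of an $\R$-tree is generated by the directions at its points. By Corollary \ref{tree} and its proof, the directions at $V_L(P)$ are the non-empty sets among $\{\nu \mid r_A(\nu)\prec P\}$ and $\{\nu \mid r_A(\nu)\succ P\}$, for $A\succeq P$. By (\ref{main}), these are the sets $\{\nu(A)<d_A\ic_L(P)\}$ and $\{\nu(A)>d_A\ic_L(P)\}$. A point outside $V_L(\Theta_L)$ is maximal, so its only direction is its complement. The weak topology of $\cV_L$ is therefore that of pointwise convergence.
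\end{remark}

For $W$ equal to $S$, to $O$ or to a branch, let $\triv^W$ be the semivaluation which is $\infty$ on the ideal of $W$ and $0$ elsewhere. Let $\cV^*$ be the space of semivaluations other than $\triv^S$ and $\triv^O$. In \cite{GGP 19}, the valuative tree $\bP(\cV)$ is defined as the largest Hausdorff quotient of $\cV^*$ under multiplication by positive scalars.

\begin{proposition} \label{proj}
The natural map $\cV_L\to\bP(\cV)$ is a homeomorphism.
\end{proposition}

\begin{proof}
Define a scale-invariant retraction $q:\cV^*\to\cV_L$ as follows. If $0<\nu(x)<\infty$, set $q(\nu):=\nu/\nu(x)$. If $\nu(x)=0$, the prime ideal $\{\nu>0\}$ defines a branch $A\in\cB$, and we set $q(\nu):=I^A_L$. If $\nu(x)=\infty$, then $\nu^{-1}(\infty)=(x)$, and we set $q(\nu):=\ord^L$.

Continuity at $\nu$ is clear in the first case. As $\mu\to\nu$, one has $q(\mu)(A)\to\infty$ in the second case and $q(\mu)(y)\to0$ in the third. By Proposition \ref{key} and (\ref{main}), $I^A_L$ is the only element of $\cV_L$ which is infinite on $A$, and $\ord^L$ is the only one which vanishes on $y$. As $\cV_L$ is compact, $q(\mu)\to q(\nu)$.

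So $q$ induces a continuous left inverse $\bP(\cV)\to\cV_L$ of the natural map. It is also a right inverse. Indeed, in the second and third cases the closures of the orbits of $\nu$ and $q(\nu)$ share the point $\triv^A$, respectively $\triv^L$. Hence $\nu$ and $q(\nu)$ have the same image in any Hausdorff quotient.
\end{proof}

\end{document}
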